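# Phase-Matching Quantum Key Distribution Beyond the Repeaterless Bound Without Intensity Modulation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Twin-field quantum key distribution can exceed the repeaterless bound, but it normally needs several pulse intensities, and switching between them opens a side channel. The phase-matching protocol of Shao *et al.* uses one intensity. Its key rate is $O(\eta^2)$, where $\eta$ is the transmittance from each user to the relay, so it scales like a direct link. We remove this limitation by encoding the key in two nearby phases and replacing decoy intensities with test phases. We prove finite-key security against coherent attacks. With the same hardware and ideal interference, the rate is $\Theta(\eta/\ln(1/\eta))$, and with $M$ phases it is $\Theta(\eta^{M/(M-1)})$. Explicit attacks show that both orders are optimal. Six phases give the rate $\Omega(\eta^{3/2})$ at misalignment up to 0.25%. With a 30-dB carrier filter at the relay, and otherwise the device parameters and pulse number of Shao *et al.*, our bound gives a key at 400 km, compared with their 305 km.

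## I. Introduction

Quantum key distribution (QKD) lets two distant users share a key whose secrecy follows from quantum mechanics. Without a relay, the rate is at most $-\log_2(1-T)$ bits per mode, where $T$ is the end-to-end transmittance [1]. Twin-field QKD [2] and its variants [3–6] exceed this bound by using single-photon interference at an untrusted relay. If each arm has transmittance $\eta$, their rates are of order $\eta$, while the bound is of order $\eta^2$.

The proofs of these protocols compare detection rates at different intensities. Real intensity modulators correlate successive pulses, which leaks the intensity choice [7,8]. Passive sources [9] avoid the modulator, but their intensity still varies and must be measured. Protocols with one fixed intensity were studied in Refs. [10–12]. Primaatmaja *et al.* [11] found no noticeable gain from adding a third phase basis at equal intensity, and they exceeded the repeaterless bound only with test states of other intensities. Shao *et al.* [12] gave a finite-key phase-matching protocol that reaches 305 km. Their analysis concedes every even multiphoton emission to the eavesdropper, Eve, which forces an intensity $O(\eta)$ and a rate $O(\eta^2)$.

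Subcarrier-wave twin-field QKD [13] was proposed as a way to exceed the bound with a phase-modulated carrier and a filter at the relay. However, postselective attacks can defeat the Holevo estimates commonly used for such decoy-free states [14]. We know of no fixed-intensity protocol with an untrusted relay for which a rate better than $O(\eta^2)$ has been proved against general attacks.

Here we give such a protocol. The key phases are $\pm\delta$ with small $\delta$, and further phases serve as tests. Nonorthogonal encoding is a known defense against photon-number splitting when the receiver is trusted [15–17]. The closest idea is due to Koashi [18], who showed that $M$ polarizations give the loss exponent $1+1/\lceil M/2\rceil$ in point-to-point QKD. Reference [14] also suggests a smaller phase separation as a countermeasure to its attack. Our contributions are an interpolation bound that holds for an untrusted relay, the resulting key rates, and upper bounds of the same order.

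## II. Protocol Description

Each user has a laser, a phase modulator and a fixed attenuator, and the two users share a phase reference, which Eve may know. Each emits $\mu$ photons per round on average. We consider two versions, in which the phase $\theta$ is sent as

$$
\text{I: }\ |\theta\rangle=|\sqrt\mu\,e^{i\theta}\rangle,\qquad
\text{II: }\ |\theta\rangle=|\sqrt{\mu/2}\,e^{i\theta}\rangle\,|\sqrt{\mu/2}\,e^{-i\theta}\rangle .
$$

Version I uses the hardware of Ref. [12]. Version II uses two consecutive pulses per round. In both, every pulse has the same intensity.

*1. Preparation.* Alice and Bob independently draw phases $\theta_a,\theta_b$ from a finite set $\Theta$ with distribution $q>0$, and send $|\theta_a\rangle$ and $|\theta_b\rangle$ to Eve. The set contains $\pm\delta$, with $q(\pm\delta)=p/2$. Alice reads $\delta$ as bit 0 and $-\delta$ as bit 1. Bob uses the opposite convention.

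*2. Measurement.* An honest relay combines the two inputs on a beam splitter and places a threshold detector at the destructive port. In version II, a filter before the detector passes the antisymmetric combination of the two time slots. It rejects the symmetric combination, which we call the carrier. Eve announces which of the $N$ rounds gave a click.

*3. Sifting.* After these announcements, each user states in which rounds the phase was in $\{\pm\delta\}$. A round in which both were becomes a key round with probability $1-p_s$, so key rounds have probability $p_K=p^2(1-p_s)$. All other rounds are test rounds. Let $n_K$ be the number of key rounds with a click.

*4. Parameter estimation.* The phases of the test rounds are disclosed. For each pair $j=(\theta_a,\theta_b)$, let $q_j$ be the probability that a round is a test round with that pair, and let $n_j$ be the number of such rounds with a click.

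*5. Postprocessing.* The users apply error correction, verification and privacy amplification to the $n_K$ bits.

There are two differences from Ref. [12]. The key phases are not antipodal, and there is no global phase randomization, so no key is lost to phase matching.

## III. Security Analysis

We assume that the sources emit the stated states independently in each round. Nothing is assumed about the channel, filter or detector. We write $|j\rangle=|\theta_a,\theta_b\rangle$ for the joint emitted state.

### A. Phase errors under coherent attacks

In a key round, the users could equivalently keep two qubits and prepare

$$
\tfrac12\sum_{x,y\in\{0,1\}}|xy\rangle\,|(-1)^x\delta,\,-(-1)^y\delta\rangle .
$$

We define a phase error as the event that $X$ measurements on these qubits agree. This subspace is spanned by $|00\rangle+|11\rangle$ and $|01\rangle+|10\rangle$. The unnormalized state emitted together with a phase error is therefore $\sigma_{\rm ph}=\frac{p_K}{2}(|\phi\rangle\langle\phi|+|\chi\rangle\langle\chi|)$, where

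$$
|\phi\rangle=\frac{|\delta,-\delta\rangle+|-\delta,\delta\rangle}{2},\qquad
|\chi\rangle=\frac{|\delta,\delta\rangle+|-\delta,-\delta\rangle}{2}. \tag{1}
$$

We use complementarity in the form of Refs. [6,19]. Suppose that, for every attack, the number $n_{\rm ph}$ of phase errors among the $n_K$ bits exceeds a function $\bar n_{\rm ph}$ of the public data with probability at most $\epsilon$. Then the protocol is $\sqrt{2(\epsilon+2^{-\xi})}$-secret and $2^{-\xi'}$-correct, with net key length

$$
\ell=\big\lfloor n_K[1-H(E_p)-fH(E_b)]\big\rfloor-\xi-\xi',\qquad E_p=\bar n_{\rm ph}/n_K . \tag{2}
$$

Here $H$ is the binary entropy, set to 1 above $1/2$. The bit error rate is $E_b$, and $fn_KH(E_b)$ bits are spent on error correction.

To find $\bar n_{\rm ph}$, expand $|\phi\rangle$ in the test states, with any coefficients $c_j$ and a remainder $|r\rangle$:

$$
|\phi\rangle=\sum_jc_j|j\rangle+|r\rangle . \tag{3}
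$$

Choose positive weights $w_j$ (for $c_j\ne0$) and $w_r$ that sum to 1, and put

$$
a_j=\frac{p_K}{q_j}\left(\frac{|c_j|^2}{2w_j}+\frac{\iota_j}{4}\right). \tag{4}
$$

Here $\iota_j=1$ for $j=(\delta,\delta)$ and $j=(-\delta,-\delta)$, and $\iota_j=0$ otherwise. The first term is absent when $c_j=0$.

**Theorem 1.** *Fix these choices and $0<\lambda<1/\max_ja_j$ in advance. For every coherent attack, $\Pr[n_{\rm ph}>\bar n_{\rm ph}]\le\epsilon$, where*

$$
\bar n_{\rm ph}=\frac{1}{\ln(1+\lambda)}\left[\sum_jn_j\ln\frac1{1-\lambda a_j}+\frac{\lambda Np_K\|r\|^2}{2w_r}+\ln\frac1\epsilon\right]. \tag{5}
$$

The proof is in Appendix A. It is in the spirit of the operator dominance method [6].

Let $Q_j$ be the click probability of the pair $j$. Let $Q_c$ and $Q_e$ be its averages over the key pairs with equal and unequal bits, respectively. Take $\lambda=N^{-1/2}$ and $N\to\infty$, then optimize the weights and let $p_K\to1$. The key rate per round becomes

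$$
R=\frac{Q_c+Q_e}{2}\,[1-H(E_p)-fH(E_b)], \tag{6}
$$

$$
E_b=\frac{Q_e}{Q_c+Q_e},\qquad E_p=\frac{G^2+Q_e}{Q_c+Q_e},\qquad G=\sum_j|c_j|\sqrt{Q_j}+\|r\|. \tag{7}
$$

### B. Choice of test phases

Consider the pairs $(t,-t)$. Let $m$ be the number of photons in pulses of phase $t$ minus the number in pulses of phase $-t$. In both versions $m$ is the difference of two independent Poisson variables of mean $\mu$, so

$$
|t,-t\rangle=\sum_{m\in\mathbb Z}e^{imt}\sqrt{S_m}\,|m\rangle,\qquad S_m=e^{-2\mu}I_{|m|}(2\mu). \tag{8}
$$

The vectors $|m\rangle$ are orthonormal and independent of $t$, and $I_m$ is the modified Bessel function. Apart from a small tail, the state is thus a trigonometric polynomial in $t$. Such a polynomial can be recovered from finitely many values, which is what lets test phases replace decoy intensities.

Fix an integer $L\ge1$. Put $t_l=(2l-1)\pi/(2L)$ for $l=1,\dots,L$, and take $0<\delta<t_1$. We use the $2L+4$ phases $\Theta=\{\pm\delta,0,\pi,\pm t_1,\dots,\pm t_L\}$. The pair $(t,-t)$ gets the coefficient $c_t$ given by

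$$
c_0=\cos^2\tfrac\delta2\cos L\delta,\quad
c_\pi=(-1)^L\sin^2\tfrac\delta2\cos L\delta,\quad
c_{\pm t_l}=\frac{(-1)^{l-1}\sin^2\delta\,\cos L\delta}{2L\sin t_l\,(\cos\delta-\cos t_l)}. \tag{9}
$$

All other coefficients are zero. The nodes $t_l$ are those of the Riesz proof of Bernstein's inequality [20]. Appendix B shows that

$$
|c_0|+|c_\pi|=\cos L\delta,\qquad \sum_{l=1}^L\big(|c_{t_l}|+|c_{-t_l}|\big)\sin t_l=\sin\delta\,\sin L\delta, \tag{10}
$$

$$
\|r\|^2\le2\Sigma_L\sin^4\delta,\qquad \Sigma_L=\sum_{n\ge2}n^4\lceil n/2L\rceil^2S_{L+n}. \tag{11}
$$

Only the components with $|m|\ge L+2$ are conceded to Eve.

## IV. Key-Rate Results

We model an honest relay as in Ref. [12]. The arm transmittance $\eta$ includes the detector efficiency $\eta_d$, the dark-count probability is $p_d$, and each photon leaves the wrong beam-splitter port with probability $e_d$. In version II, each photon is also sorted wrongly by the filter, independently, with probability $e_s$. The pairs $(t,-t)$ and $\pm(\delta,\delta)$ then click with probabilities

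$$
\begin{aligned}
Q(t)&=1-(1-p_d)\,e^{-2\eta\mu(A\sin^2t+B\cos^2t)},\\
Q_e&=1-(1-p_d)\,e^{-2\eta\mu(A'\sin^2\delta+B\cos^2\delta)},
\end{aligned} \tag{12}
$$

and $Q_c=Q(\delta)$. In version I, $A=1-e_d$ and $A'=B=e_d$. In version II, $A=(1-e_d)(1-e_s)$, $A'=e_d(1-e_s)$ and $B=e_de_s$. A carrier photon must suffer both errors to reach the detector, which is the purpose of the filter.

The function $Q$ is concave in $\sin^2t$ and nonnegative at zero, and $\sin t_l>\sin\delta$. Hence $Q(t_l)\le Q_c\sin^2t_l/\sin^2\delta$. Equations (7), (10) and (11) now give

$$
G\le\sqrt{Q_c}\,\sin L\delta+\sqrt{Q(0)}\,\cos L\delta+\sqrt{2\Sigma_L}\,\sin^2\delta . \tag{13}
$$

### A. Scaling with loss

**Theorem 2.** *Let $p_d=0$ and $1\le f\le1.16$. The following rates are achievable against coherent attacks as $\eta\to0$.*

*(a) In version I with $e_d=0$, and in version II with $e_s=0$ and $e_d\le1\%$,*

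$$R\ge 0.01\,\frac{\eta}{\ln(1/\eta)} .$$

*(b) In version I with $e_d=0$, for every $M\ge2$ there is a fixed set of $M$ phases with $R=\Omega(\eta^{M/(M-1)})$.*

*(c) In version I with $L^2e_d\le1/400$, a fixed set of $2L+4$ phases gives $R=\Omega(\eta^{1+1/(L+1)})$.*

The proof is in Appendix C. By (b), three phases already exceed the repeaterless bound at high loss. Six and eight phases, the numbers used in Ref. [12], lower its exponent 2 to $6/5$ and $8/7$. By (c), the exponent $3/2$ survives at $e_d=0.25\%$. For comparison, the experiment in Ref. [12] measured a total error rate of 0.22% at 35 dB.

The orders in (a) and (b) cannot be improved. Consider any protocol in which each user sends $k$ coherent pulses per round, each of mean photon number $\mu/k$, with arbitrary phases. Suppose the honest relay counts photons at the $J$ outputs of a passive interferometer and announces any randomized function of the counts. Allow adaptive phase choices and arbitrary two-way postprocessing. This class contains both of our versions and the protocol of Ref. [12].

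**Theorem 3.** *Fix $k$ and $J$. Uniformly over $\mu\le\eta^{-1/2}$, every secure protocol in this class has $R=O(\eta/\ln(1/\eta))$. If $k=1$ and Alice uses a fixed set of $M\ge2$ phases, then $R=O(\eta^{M/(M-1)})$.*

The proof is in Appendix D. A single intensity therefore costs exactly a logarithmic factor, in order, relative to decoy-state twin-field QKD.

### B. Finite distances

We evaluate version II at two points, using the parameters of Ref. [12]: $e_d=0.01$, $f=1.16$, $\eta_d=56\%$ and fiber loss 0.168 dB/km. We take $\mu=1$ and a lossless filter with $e_s=10^{-3}$. The entries of Table I are direct evaluations of the formulas above, with counts set to their expected values. The arithmetic is in Appendix E. No simulation or experiment was performed.

**Table I.** Two operating points of version II.

| | Finite size | Asymptotic |
|---|---|---|
| Distance | 400 km | 600 km |
| $p_d$ | $10^{-8}$ | $10^{-10}$ |
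| $\eta$ | $2.444\times10^{-4}$ | $5.107\times10^{-6}$ |
| $L,\ \delta$ | $6,\ 0.05$ | $8,\ 0.04$ |
| $Q(0)$ | $1.489\times10^{-8}$ | $2.021\times10^{-10}$ |
| $Q_c$ | $1.2227\times10^{-6}$ | $1.636\times10^{-8}$ |
| $Q_e$ | $2.708\times10^{-8}$ | $3.652\times10^{-10}$ |
| $\Sigma_L$ | $<1.08\times10^{-4}$ | $<1.06\times10^{-6}$ |
| $E_b$ | $<0.0217$ | $<0.0219$ |
| $E_p$ | $<0.242$ | $<0.210$ |
| Key | $\ell>1200$ bits | $R>6.8\times10^{-10}$ |

The first point uses $N=5\times10^{11}$ rounds, that is, $10^{12}$ pulses per user, with total security parameter below $2\times10^{-10}$. With the same number of pulses and the same $p_d$, Ref. [12] reaches 305 km. Each decibel of filter loss shortens our distance by 11.9 km. A passive delay-line interferometer, which costs 3 dB, would leave 364 km.

The second point assumes a quieter detector. Its rate exceeds $3.4\times10^{-10}$ bits per pulse. The repeaterless bound at 600 km is $1.2\times10^{-10}$, even with perfect detectors.

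## V. Conclusion

Phase-matching QKD can exceed the repeaterless bound with a single intensity and a proof against coherent attacks. For a fixed number of pulses per round and a passive photon-counting relay, the best order is $\eta/\ln(1/\eta)$. With one pulse per round and $M$ fixed phases, it is $\eta^{M/(M-1)}$.

The gain depends on suppressing the carrier. At $e_d=1\%$ we obtain an improvement only with the filter of version II, and we claim no advantage at metropolitan distances. The scaling laws neglect dark counts, which eventually stop any such protocol. Like Ref. [12], we assume accurate phase modulation, so correlations in the phase modulator remain to be treated.

## Appendix A: Bounding phase errors under coherent attacks

The Cauchy–Schwarz inequality applied to Eqs. (3) and (1) gives

$$
|\phi\rangle\langle\phi|\le\sum_j\frac{|c_j|^2}{w_j}|j\rangle\langle j|+\frac{|r\rangle\langle r|}{w_r},\qquad
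|\chi\rangle\langle\chi|\le\frac12\sum_j\iota_j|j\rangle\langle j| .
$$

With $b=p_K/(2w_r)$, it follows that

$$
\sigma_{\rm ph}\le\sum_ja_jq_j|j\rangle\langle j|+b|r\rangle\langle r| . \tag{A1}
$$

In the virtual protocol, measurements on the users' systems label each round as a phase error, a key round without a phase error, or a test round $j$. These measurements commute with Eve's action, so we may perform them first. The rounds are then independent. The unnormalized emitted states for the labels are $\sigma_{\rm ph}$, some $\sigma_{\rm ok}\ge0$, and $q_j|j\rangle\langle j|$. Call their sum $\sigma_0$. It has unit trace.

Eve's announcement $z\in\{0,1\}^N$ is the outcome of an arbitrary measurement $\{E_z\}$ on all the pulses. Define

$$
Z=(1+\lambda)^{n_{\rm ph}}\prod_j(1-\lambda a_j)^{n_j}.
$$

Summing over the labels of each round gives

$$
\mathbb E Z=\sum_z{\rm Tr}\Big[E_z\bigotimes_{i=1}^N\sigma_{z_i}\Big],\qquad
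\sigma_1=(1+\lambda)\sigma_{\rm ph}+\sigma_{\rm ok}+\sum_j(1-\lambda a_j)q_j|j\rangle\langle j| .
$$

Put $\tau=\sigma_0+\lambda b|r\rangle\langle r|$. Then $0\le\sigma_0\le\tau$, and Eq. (A1) gives $0\le\sigma_1\le\tau$. Tensor products preserve the order of positive operators, so

$$
\mathbb EZ\le\sum_z{\rm Tr}[E_z\tau^{\otimes N}]=(1+\lambda b\|r\|^2)^N\le e^{N\lambda b\|r\|^2}.
$$

By Markov's inequality, $\ln Z>N\lambda b\|r\|^2+\ln(1/\epsilon)$ has probability at most $\epsilon$. Rearranging gives Eq. (5). ∎

## Appendix B: Details of the interpolation

Let $T_L$ be the Chebyshev polynomial, $T_L(\cos t)=\cos Lt$. The polynomial $(1-x^2)T_L(x)$ has the $L+2$ simple zeros $\pm1$ and $x_l=\cos t_l$. Their Lagrange basis polynomials are

$$
\frac{1+x}{2}T_L(x),\qquad (-1)^L\frac{1-x}{2}T_L(x),\qquad \frac{(1-x^2)T_L(x)}{(x-x_l)(1-x_l^2)T_L'(x_l)} .
$$

We have $T_L'(x_l)=(-1)^{l-1}L/\sin t_l$. At $x=\cos\delta$, the basis polynomials therefore take the values $c_0$, $c_\pi$ and $2c_{\pm t_l}$.

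The first identity in Eq. (10) is immediate. The second follows because $\cos\delta>x_l$ for every $l$ and

$$
\sum_l\frac1{\cos\delta-x_l}=\frac{T_L'(\cos\delta)}{T_L(\cos\delta)}=\frac{L\sin L\delta}{\sin\delta\cos L\delta}.
$$

By Eq. (8), $|r\rangle=\sum_m\rho_m\sqrt{S_m}|m\rangle$ with $\rho_m=\cos m\delta-\sum_tc_t\cos mt$. This is the interpolation error of $T_{|m|}$, so $\rho_m=\rho_{-m}$, and $\rho_m=0$ for $|m|\le L+1$.

For $n\ge1$, let $\varepsilon=n\bmod2$ and write

$$
\cos(L+n)t=2\cos Lt\,(\cos nt-\cos\varepsilon t)+2\cos Lt\cos\varepsilon t-\cos(L-n)t .
$$

The first term vanishes at every node. The second has degree at most $L+1$ and is interpolated exactly. Hence

$$
\rho_{L+n}=2\cos L\delta\,(\cos n\delta-\cos\varepsilon\delta)-\rho_{L-n}.
$$

Since $(n\pm\varepsilon)/2$ are integers,

$$
|\cos n\delta-\cos\varepsilon\delta|=2\left|\sin\tfrac{(n+\varepsilon)\delta}{2}\,\sin\tfrac{(n-\varepsilon)\delta}{2}\right|\le\tfrac12n^2\sin^2\delta .
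$$

Also, $\rho_{L-n}$ vanishes for $n\le2L$ and equals $\rho_{L+(n-2L)}$ for $n>2L$. Induction gives $|\rho_{L+n}|\le n^2\lceil n/2L\rceil\sin^2\delta$, which proves Eq. (11). ∎

We will use two bounds on $S_m$ for $m\ge0$:

$$
S_m\le\frac{\mu^m}{m!}\,e^{-2\mu+\mu^2/(m+1)},\qquad S_m\le e^{2\mu(\cosh s-1)-sm}\quad(s>0). \tag{B1}
$$

The first follows from the series of $I_m$ and $(m+n)!\ge m!\,(m+1)^n$. The second is the Chernoff bound.

## Appendix C: Derivation of the loss scaling

In all three cases $\eta\mu\to0$, so Eq. (12) can be linearized with relative error $o(1)$.

**Part (a).** Put $\Lambda=\ln(1/\eta)$ and choose

$$
\mu=\Lambda^2,\qquad L=\lceil\sqrt{4.2\,\mu\Lambda}\,\rceil,\qquad \delta=\frac{\pi}{8L}.
$$

Take $s=L/(2\mu)$ in Eq. (B1). Then $s\to0$, and $S_{L+n}\le\eta^{1.05+o(1)}e^{-sn}$. Since $\sum_nn^6e^{-sn}=O(s^{-7})$ is bounded by a power of $\Lambda$, we get $\Sigma_L\le\eta^{1.05+o(1)}$.

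The last term of Eq. (13) is thus $o(\sqrt{Q_c})$, and $Q(0)=0$. It follows that $E_b\to e_d$ and

$$
\limsup E_p\le e_d+(1-e_d)\sin^2(\pi/8)<0.155 .
$$

The bracket in Eq. (6) is eventually larger than $0.28$. The prefactor is asymptotic to $\eta\mu\delta^2\sim\pi^2\eta/(268.8\,\Lambda)$. Their product exceeds $0.01\,\eta/\Lambda$.

**Part (b).** Take $\theta_1=\delta$, $\theta_M=-\delta$, and fixed distinct nonzero phases $\theta_2,\dots,\theta_{M-1}$. Put $z_m=e^{i\theta_m}$.

A polynomial $h(x,y)$ of total degree at most $M-2$ is determined by its values at the $\binom M2$ points $(z_m,z_n)$ with $m<n$. To see this, suppose these values vanish. Then $h$ has $M-1$ zeros on the line $x=z_1$, so it is divisible by $x-z_1$. The quotient has $M-2$ zeros on the line $x=z_2$, and so on, until $h=0$.

This argument needs only that $z_1,\dots,z_{M-1}$ are distinct and that $z_2,\dots,z_M$ are distinct, so it also holds at $\delta=0$. The number of points equals the dimension of the polynomial space. There are therefore unique coefficients $\kappa_{mn}$, continuous in $\delta$ near zero, with

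$$
h(z_1,z_M)-h(z_M,z_1)=\sum_{m<n}\kappa_{mn}h(z_m,z_n)
$$

for all such $h$. They vanish at $\delta=0$. Fix $\delta>0$ so small that $\sum|\kappa_{mn}|\le1/2$.

For $F$ of total degree at most $M-1$, apply this identity to $h=[F(x,y)-F(x,x)]/(x-y)$. The result is

$$
\frac{F(z_1,z_M)+F(z_M,z_1)}2=\frac{F(z_1,z_1)+F(z_M,z_M)}2+i\sin\delta\sum_{m<n}\kappa_{mn}\frac{F(z_m,z_n)-F(z_m,z_m)}{z_m-z_n}.
$$

Use the coefficients of the values of $F$ on the right as the $c_j$ in Eq. (3). The Fock amplitudes of $|\theta_a,\theta_b\rangle$ are monomials in $e^{i\theta_a}$ and $e^{i\theta_b}$, of degree equal to the total photon number. Thus $|r\rangle$ has no component with fewer than $M$ photons, and $\|r\|^2=O(\mu^M)$.

Pairs of equal phases never click, and the others have $Q_{(\theta_m,\theta_n)}\le\eta\mu|z_m-z_n|^2/2$. Also $Q_c\sim2\eta\mu\sin^2\delta$ and $Q_e=0$. With $\mu=\gamma\eta^{1/(M-1)}$ we obtain

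$$
G/\sqrt{Q_c}\le\tfrac14+O(\gamma^{(M-1)/2})+o(1).
$$

A small constant $\gamma$ gives $E_p<1/4$, and so $R=\Omega(\eta\mu)=\Omega(\eta^{M/(M-1)})$.

**Part (c).** Choose $\sin\delta=1/(3L)$ and $\mu=\gamma\eta^{1/(L+1)}$. Then $\delta<t_1$ and $\sin L\delta\le1/3$. In the limit,

$$
Q(0)/Q_c=Q_e/Q_c\le e_d/\sin^2\delta\le0.0225 .
$$

Equation (B1) gives $\Sigma_L=O(\mu^{L+2})$, so $\Sigma_L/Q_c=O(\gamma^{L+1})$. Since $\frac13+0.15\sqrt{8/9}<0.475$, Eq. (13) gives $G/\sqrt{Q_c}<0.475$ for a small constant $\gamma$.

Hence $E_p<0.243$ and $E_b<0.0221$, and the bracket in Eq. (6) exceeds $0.02$. Therefore $R=\Omega(\eta\mu)=\Omega(\eta^{1+1/(L+1)})$. ∎

## Appendix D: Upper bounds on the key rate

Let $\vartheta_a,\vartheta_b$ be the users' lists of $k$ phases in one round. At the honest relay, the total photon count $n$ is Poisson with mean $2\eta\mu$. Each photon independently reaches output $j$ with probability $|v_j|^2$. Here $v$ is the image of the unit vector $(2k)^{-1/2}(e^{i\vartheta_a},e^{i\vartheta_b})$ under the interferometer. Misalignment and dark counts can be included in the processing of the counts.

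**1. A bound from a product law.** Suppose that in each round Eve keeps a classical record $e$ with law $\mathcal P(e|\vartheta_a,\vartheta_b)$, from which she generates announcements with the honest distribution. Let $\mathcal P'$ be any law of the product form $F_e(\vartheta_a)F'_e(\vartheta_b)$. Then

$$
R\ln2\le\sup_{\vartheta_a,\vartheta_b}D(\mathcal P\|\mathcal P'), \tag{D1}
$$

where $D$ is the relative entropy in nats.

This is a standard type of argument [21,22]. Let $U_a,U_b$ be the users' private randomness, and let $V$ consist of all records and public messages. If $\mathcal P$ is replaced by $\mathcal P'$, the joint law factorizes, and $U_a,U_b$ are independent given $V$. The true $I(U_a{:}U_b|V)$ is therefore at most the relative entropy between the two joint laws. By the chain rule, this is at most $N\sup D$. Finally, $I(U_a{:}U_b|V)$ bounds the key length up to $o(N)$ [21].

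For a first application, let the record be the honest counts, and let $\mathcal P'$ route each photon uniformly. This gives

$$
R\le2\eta\mu\log_2J . \tag{D2}
$$

**2. Hiding a filter in the loss.** Eve taps half of each of Alice's pulses, obtaining $k$ coherent states of mean photon number $\nu=\mu/(2k)$. She applies to each a filter whose success probability $g$ does not depend on the phase. She sends Alice's remaining light and Bob's light through the honest interferometer, at overall transmittance $\eta'=\min\{1/2,1/\mu\}$. For small $\eta$ we have $\eta'\ge\sqrt\eta$.

If all the filters succeed and she counts $n\ge1$ photons, she accepts the round with probability

$$
g^{-k}(\eta/\eta')^n\,e^{2(\eta'-\eta)\mu}.
$$

This is at most 1 provided that

$$
g^k\ge e^2\eta/\eta'. \tag{D3}
$$

In an accepted round she records the counts and her measurements of the filtered states. Otherwise she records only "no photons". The recorded counts then have exactly the honest distribution. The record "no photons" has probability $e^{-2\eta\mu}$ for all phases.

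**3. A fixed set of $M$ phases.** Let the filter be unambiguous discrimination [23]. It can succeed with equal probability $g$ on all $M$ states, where $g$ is the least eigenvalue of their Gram matrix.

For $\mu\le1$, keeping the first $M$ Fock components and using the invertibility of the Vandermonde matrix gives $g\ge c\mu^{M-1}$ with a constant $c>0$. For $\mu\ge1$, $g$ is bounded below, because it is positive, continuous, and tends to 1 as $\mu\to\infty$.

Thus Eq. (D3) holds for small $\eta$ whenever $\mu\ge C\eta^{1/(M-1)}$, with a suitable constant $C$. Every accepted record then contains Alice's phase, so $\mathcal P$ itself has product form and $R=0$. For smaller $\mu$, Eq. (D2) gives $R=O(\eta^{M/(M-1)})$.

**4. Arbitrary phases.** Put $\Lambda=\ln(1/\eta)$, $g=\eta^{1/(4k)}$ and $W=\lfloor\sqrt{\nu\Lambda/(8k)}\rfloor$. Equation (D3) holds for small $\eta$. If $W<3$, then $\mu=O(1/\Lambda)$ and Eq. (D2) suffices, so assume $W\ge3$.

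Define the unit vector $\gamma_l=\sqrt{8/(3W)}\,\sin^2(\pi l/W)$ for $0\le l\le W$, with $\gamma_l=0$ otherwise. Let $P_\nu$ be the Poisson distribution of mean $\nu$, and let $l_0=\lfloor\nu\rfloor$ be its mode. Eve's filter is

$$
\sqrt g\sum_{l=0}^W\frac{\gamma_l}{\sqrt{P_\nu(l_0+l)}}\,|l\rangle\langle l_0+l| .
$$

We check that this is a contraction. Chebyshev's inequality gives $P_\nu(l_0)\ge3/(16\sqrt\nu+4)$. For $l\le W$,

$$
\frac{P_\nu(l_0+l)}{P_\nu(l_0)}\ge\prod_{i=1}^l\Big(1+\frac i\nu\Big)^{-1}\ge e^{-W^2/\nu}\ge\sqrt g .
$$

For small $\eta$ we have $W\ge\max\{3,\sqrt\nu\}$, and $g\to0$. Hence $g\gamma_l^2\le8g/(3W)\le P_\nu(l_0+l)$, as required.

On a pulse of phase $\theta$, the filter succeeds with probability $g$ and leaves $\sum_l\gamma_le^{il\theta}|l\rangle$, up to a global phase. The canonical phase measurement then returns $\theta+u$, where $u$ has density $|\sum_l\gamma_le^{-ilu}|^2/2\pi$. The function $\sin^2(\pi x/W)$ on $[0,W]$, extended by zero, has a Lipschitz derivative with constant $2\pi^2/W^2$. Parseval's identity therefore gives

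$$
\mathbb E|e^{iu}-1|^4=\sum_l|\gamma_{l+1}-2\gamma_l+\gamma_{l-1}|^2=O(W^{-4}).
$$

Let $\hat v$ be the vector $v$ computed from Eve's estimates of Alice's phases and Bob's true phases. Put $\Delta=\|v-\hat v\|$, so that $\mathbb E\Delta^4=O(W^{-4})$.

Define $\mathcal P'$ to have the same law for $n$ and the estimates as $\mathcal P$, but to route each photon with probabilities proportional to $y_j=|\hat v_j|^2+W^{-2}$. The estimates depend only on $\vartheta_a$. Given the estimates, the routing depends only on $\vartheta_b$. So $\mathcal P'$ has product form.

With $x_j=|v_j|^2$ and $d_j=|v_j-\hat v_j|$, we have $|x_j-y_j|\le2|\hat v_j|d_j+d_j^2+W^{-2}$. Using $\ln x\le x-1$, the relative entropy per photon is at most

$$
\sum_j\frac{(x_j-y_j)^2}{y_j}\le12\Delta^2+3W^2\Delta^4+3JW^{-2}.
$$

Its expectation is $O(W^{-2})$, and the mean number of photons is $2\eta\mu$. Since $W^2\ge\nu\Lambda/(32k)$, Eq. (D1) gives $R=O(\eta\mu/W^2)=O(\eta/\Lambda)$. ∎

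## Appendix E: Evaluation details

The gains in Table I follow from Eq. (12). The first bound in Eq. (B1) gives $\Sigma_6<0.1513\times7.10\times10^{-4}$ and $\Sigma_8<0.1483\times7.10\times10^{-6}$.

**400 km.** We take $q(\pm\delta)=0.25$, $q(0)=0.37$, and $q=0.01$ for each of the other 13 phases. With $p_s=1/3$ we have $p_K=1/6$. The weights are

$$
w_t=0.25\,\frac{|c_t|}{\cos L\delta}\quad(t=0,\pi),\qquad
w_t=0.67\,\frac{|c_t\sin t|}{\sin\delta\sin L\delta}\quad(t=\pm t_l),\qquad w_r=0.08 .
$$

They sum to 1 by Eq. (10).

Equation (4) gives $a_j<2.23$ for $(0,0)$, $a_j<1.91$ for $(\pi,\pi)$, and $a_j=2$ for $\pm(\delta,\delta)$. Equation (10) implies $|c_{\pm t_l}|\le\sin\delta\sin L\delta/(2\sin t_l)$, which gives $a_j<2.03$ for the pairs $\pm(t_l,-t_l)$. With $\lambda=0.05$ we therefore have $-\ln(1-\lambda a_j)\le1.061\,\lambda a_j$ and $\lambda/\ln(1+\lambda)<1.025$.

Setting $n_j=Nq_jQ_j$ and using $Q(t_l)\le Q_c\sin^2t_l/\sin^2\delta$, we find

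$$
\sum_ja_jn_j\le\frac{Np_K}2\left[\frac{Q(0)\cos^2L\delta}{0.25}+\frac{Q_c\sin^2L\delta}{0.67}+Q_e\right]<10040 .
$$

Also $\|r\|^2<1.35\times10^{-9}$, so $Np_K\|r\|^2/(2w_r)<705$. For $\epsilon=10^{-20}$, Eq. (5) gives

$$
\bar n_{\rm ph}<1.025\,(1.061\times10040+705)+944<12590 .
$$

The sifted length is $n_K=Np_K(Q_c+Q_e)/2>52070$, so $E_p<0.242$. We have $H(0.242)<0.7984$ and $1.16\,H(0.0217)<0.1751$. With $\xi=67$ and $\xi'=50$, Eq. (2) gives

$$
\ell\ge\lfloor52070\times0.0265\rfloor-117>1200 .
$$

**600 km.** Equation (13) gives $G/\sqrt{Q_c}<0.3146+0.1056+0.0183$, so $E_p<0.210$. We have $H(0.210)<0.7415$ and $1.16\,H(0.0219)<0.1764$. Equation (6) then gives $R>8.36\times10^{-9}\times0.082>6.8\times10^{-10}$.

## References

[1] S. Pirandola, R. Laurenza, C. Ottaviani, and L. Banchi, Nat. Commun. **8**, 15043 (2017).

[2] M. Lucamarini, Z. L. Yuan, J. F. Dynes, and A. J. Shields, Nature **557**, 400 (2018).

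[3] X. Ma, P. Zeng, and H. Zhou, Phys. Rev. X **8**, 031043 (2018).

[4] J. Lin and N. Lütkenhaus, Phys. Rev. A **98**, 042332 (2018).

[5] M. Curty, K. Azuma, and H.-K. Lo, npj Quantum Inf. **5**, 64 (2019).

[6] K. Maeda, T. Sasaki, and M. Koashi, Nat. Commun. **10**, 3140 (2019).

[7] K. Yoshino *et al.*, npj Quantum Inf. **4**, 8 (2018).

[8] V. Zapatero, Á. Navarrete, K. Tamaki, and M. Curty, Quantum **5**, 602 (2021).

[9] W. Wang, R. Wang, and H.-K. Lo, "Fully-passive twin-field quantum key distribution," arXiv:2304.12062.

[10] K. Tamaki, H.-K. Lo, C.-H. F. Fung, and B. Qi, Phys. Rev. A **85**, 042307 (2012).

[11] I. W. Primaatmaja, E. Lavie, K. T. Goh, C. Wang, and C. C. W. Lim, Phys. Rev. A **99**, 062332 (2019).

[12] S.-F. Shao, X.-Y. Cao, Y.-M. Xie, J. Gu, W.-B. Liu, Y. Fu, H.-L. Yin, and Z.-B. Chen, "Phase-matching quantum key distribution without intensity modulation," arXiv:2303.11585.

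[13] V. Chistiakov, A. Kozubov, A. Gaidash, A. Gleim, and G. Miroshnichenko, Opt. Express **27**, 36551 (2019).

[14] A. Gaidash, G. Miroshnichenko, and A. Kozubov, "Post-selective attack with multi-mode projection onto Fock subspace," arXiv:2603.22122.

[15] C. H. Bennett, Phys. Rev. Lett. **68**, 3121 (1992).

[16] M. Koashi, Phys. Rev. Lett. **93**, 120501 (2004).

[17] V. Scarani, A. Acín, G. Ribordy, and N. Gisin, Phys. Rev. Lett. **92**, 057901 (2004).

[18] M. Koashi, "Security of quantum key distribution with discrete rotational symmetry," arXiv:quant-ph/0507154.

[19] M. Koashi, New J. Phys. **11**, 045018 (2009).

[20] M. Riesz, Jahresber. Dtsch. Math.-Ver. **23**, 354 (1914).

[21] U. M. Maurer, IEEE Trans. Inf. Theory **39**, 733 (1993); R. Ahlswede and I. Csiszár, IEEE Trans. Inf. Theory **39**, 1121 (1993).

[22] H. Tyagi and S. Watanabe, IEEE Trans. Inf. Theory **61**, 4809 (2015).

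[23] A. Chefles, Phys. Lett. A **239**, 339 (1998); M. Dušek, M. Jahma, and N. Lütkenhaus, Phys. Rev. A **62**, 022306 (2000).
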